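\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\boldsymbol{n}^1}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\HH}{\mathbf{H}^1}
\newcommand{\HS}{(\mathbf{H}^1)^*}

\title{A short existence proof for a reaction-diffusion problem with membrane conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Species that react in two compartments and cross the membrane between them are modelled by reaction-diffusion systems with Kedem-Katchalsky conditions. For quadratic reactions with mass control and data in $L^1\cap(H^1)^*$, Ciavolella and Perthame obtained global weak solutions by Pierre's truncation method.

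We give a short proof that does without this method. One additional species turns mass control into an identity. A single energy inequality, applied to an approximate solution and then to the difference of two of them, gives the $L^1$ convergence of the reaction terms. We recover every regularity assertion of the original theorem that is true. The remaining ones, which concern dimensions $2$ and $3$, are disproved by an example, and our exponents are optimal. An appendix extends the proof to permeabilities that depend on the species.
\end{abstract}
\vskip .7cm

\noindent{\makebox[1in]\hrulefill}

\section*{Introduction}

We study global weak solutions for $m$ species that react, diffuse and cross a permeable membrane according to the law of Kedem and Katchalsky~\cite{KK}. Our purpose is to simplify the proof of the existence theorem of Ciavolella and Perthame~\cite{CP}.

Let $\Omega^1,\Omega^2\subset\R^d$, $d\geq2$, be disjoint, bounded, connected open sets which meet along a transverse $C^1$ membrane $\Gamma=\partial\Omega^1\cap\partial\Omega^2$. They are piecewise $C^1$, in the usual sense that makes them Lipschitz domains, and the outer boundaries $\Gamma^\lambda=\partial\Omega^\lambda\setminus\Gamma$, $\lambda=1,2$, are non-empty. We set
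\[
\Omega=\Omega^1\cup\Omega^2,\quad Q_T=(0,T)\times\Omega,\quad \Sigma_T=(0,T)\times(\Gamma^1\cup\Gamma^2),\quad \Sigma_{T,\Gamma}=(0,T)\times\Gamma .
\]
The membrane is not part of $\Omega$. A Sobolev function $w$ on $\Omega$ is therefore a pair $(w^1,w^2)$, with two traces on $\Gamma$ and a jump $[w]=w^2-w^1$. With $\boldsymbol n^1$ the normal pointing out of $\Omega^1$ and constants $D_i,k_i>0$, the system reads, for $i=1,\dots,m$,
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\pt u_i-D_i\Delta u_i=f_i(u_1,\dots,u_m),\qquad & \mbox{in } Q_T,\\[1ex]
u_i=0, & \mbox{on } \Sigma_T,\\[1ex]
\pn u_i^1=\pn u_i^2=k_i[u_i], & \mbox{on } \Sigma_{T,\Gamma},\\[1ex]
u_i(0,\cdot)=u_{0,i}\geq0, & \mbox{in } \Omega .
\end{array}
\right.
\end{equation}

Without a membrane, the theory starts from the $L^2(Q_T)$ estimate of Pierre and Schmitt (\cite{PS}, 1997). It bounds quadratic reactions in $L^1(Q_T)$, but a bound does not exclude concentration. In 2003, Pierre~\cite{P03,P10} overcame this by a truncation method, which shows that limits of approximate solutions are supersolutions. In 2020, Laamri and Perthame~\cite{LP} combined that method with an estimate for data in $L^1\cap H^{-1}$, and Ciavolella and Perthame~\cite{CP} carried both over to System~\eqref{model} when $k_1=\dots=k_m$. In 2026, Hopf and Tang~\cite{HT} built renormalised solutions for general interface laws, under an entropy condition that is not assumed here.

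Another line of work, also without a membrane, excludes concentration by proving compactness in $L^2(Q_T)$. For quadratic systems we refer to Desvillettes, Fellner, Pierre and Vovelle~\cite{DFPV}, Pierre~\cite{P10}, Pierre and Rolland~\cite{PR}, and Pierre, Suzuki and Yamada~\cite{PSY}. Related arguments appear in Bothe and Pierre~\cite{BP} for fast reactions and in Moussa~\cite{Mo} for cross-diffusion.

Our proof belongs to this second line. Mass control gives only an inequality for the sum of the species, and inequalities cannot be subtracted. We make it an identity by adding one species, a device that Fellner, Morgan and Tang~\cite{FMT} used for classical solutions. The $L^2$ lemma then applies to the difference of two approximate solutions, and this excludes concentration in a few lines. Compared with~\cite{CP}, we no longer need the truncated equations and their three successive limits, the super- and subsolution steps, the compactness of traces, the comparison theorem, or classical solutions of the membrane problem. No dual parabolic problem is solved either.

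One part of the theorem in~\cite{CP} has to be corrected. The range of exponents stated there is too large for the gradient when $d=2,3$, and for the traces when $d=2$, even if there is no reaction. We prove the theorem with the optimal ranges, which contain the stated ones in all other cases.

The paper has two sections. Section~\ref{hp} gives the assumptions, the theorem and the classical tools we use. Section~\ref{proof} contains the whole proof: approximation (Subsection~\ref{step1}), $L^2$ lemma (Subsection~\ref{step2}), regularity and compactness (Subsection~\ref{step3}), and passage to the limit (Subsection~\ref{step4}). Two appendices, on which the proof does not depend, follow. Appendix~\ref{app_opt} shows that the exponents are optimal. Appendix~\ref{app_k} removes the condition $k_1=\dots=k_m$, which answers a question of~\cite{CP}.

\section{Assumptions and main results}
\label{hp}

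\subsection{Assumptions}

The hypotheses are those of~\cite{CP}. There is a constant $C>0$ such that, for $i=1,\dots,m$ and $\bu\in[0,+\infty)^m$,
\begin{align}
&|f_i(\bu)|\leq C\Big(1+\sum_{j=1}^m u_j^2\Big), &&\mbox{(quadratic growth)},\label{growth}\\
&\sum_{j=1}^m f_j(\bu)\leq C\Big(1+\sum_{j=1}^m u_j\Big), &&\mbox{(mass control)},\label{mass}\\
&f_i(\bu)\geq0\quad\mbox{if } u_i=0, &&\mbox{(quasi-positivity)},\label{pos}\\[1ex]
&f_i \mbox{ is Lipschitz on } [0,M]^m \mbox{ for each } M>0. &&\label{lip}
\end{align}
The letter $C$ always denotes this constant. The letter $K$ denotes constants that may change from line to line and never depend on the approximation indices $n,l$.

\subsection{Main result}

Let $\HH$ be the space of $w\in H^1(\Omega)$ that vanish on $\Gamma^1\cup\Gamma^2$. We define $A:\HH\to\HS$ by
\[
\langle Aw,\phi\rangle=\int_\Omega\nabla w\cdot\nabla\phi+k_1\int_\Gamma[w][\phi].
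\]
By the Poincar\'e and trace inequalities in each $\Omega^\lambda$, $\|w\|=\langle Aw,w\rangle^{1/2}$ is an equivalent norm on $\HH$. The dual norm is written $\|\cdot\|_*$. A function $g\in L^1(\Omega)^+$ belongs to $\HS$ when $\phi\mapsto\int_\Omega g\phi$ is defined and continuous on $\HH$. By monotone convergence, it is equivalent to require continuity on $\HH\cap L^\infty(\Omega)$ for the norm $\|\cdot\|$.

\begin{defin}\label{defweak}
Let $\mathcal D_i$ be the set of $\psi\geq0$ such that $\psi^\lambda\in C^\infty([0,T]\times\overline{\Omega^\lambda})$ for $\lambda=1,2$, $\psi(T,\cdot)=0$, $\psi=0$ on $\Sigma_T$, and $\pn\psi^1=\pn\psi^2=k_i[\psi]$ on $\Sigma_{T,\Gamma}$. We call $\bu=(u_1,\dots,u_m)$ a global weak solution of \eqref{model} if, for every $T>0$ and every $i$, both $u_i$ and $f_i(\bu)$ are in $L^1(Q_T)$ and
\begin{equation}\label{weak}
-\int_\Omega\psi(0,\cdot)\,u_{0,i}+\int_{Q_T}u_i\,(-\pt\psi-D_i\Delta\psi)=\int_{Q_T}\psi\, f_i(\bu),\qquad\forall\psi\in\mathcal D_i .
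\end{equation}
\end{defin}

\begin{thm}[Existence and regularity]\label{main}
Let \eqref{growth}--\eqref{lip} hold, let $k_1=\dots=k_m$, and let $\bu_0\in(L^1(\Omega)^+\cap\HS)^m$. There is a nonnegative global weak solution of \eqref{model} such that, for all $T>0$ and $i=1,\dots,m$,
\begin{align}
&u_i\in L^2(Q_T),\qquad (1+u_i)^\alpha\in L^2\big(0,T;H^1(\Omega)\big), &&\forall\alpha\in[0,\tfrac12),\label{reg1}\\
&u_i\in L^\beta\big(0,T;W^{1,\beta}(\Omega)\big), &&\forall\beta\in[1,\tfrac43),\label{reg2}\\
&u_i^1,\,u_i^2\in L^\gamma\big(0,T;L^\gamma(\Gamma)\big), &&\forall\gamma\in[1,\tfrac32).\label{reg3}
\end{align}
\end{thm}

Theorem~1.1 of~\cite{CP} is the same statement with the ranges $\beta,\gamma<\frac d{d-1}$. These are contained in \eqref{reg2} for $d\geq4$ and in \eqref{reg3} for $d\geq3$. In the remaining cases, the additional exponents cannot be reached by any proof, as we show in Appendix~\ref{app_opt}.

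\begin{prop}[Optimality]\label{opt}
For every $d\geq2$, there are a domain and an initial datum as above, with $m=1$ and $f_1=0$, for which no weak solution satisfies \eqref{reg2} with $\beta=\frac43$ or \eqref{reg3} with $\gamma=\frac32$.
\end{prop}

The exponent $\frac d{d-1}$ is nevertheless correct in the space variable. We check in the same appendix that \eqref{reg1} implies $u_i\in L^1(0,T;W^{1,\beta}(\Omega))$ for all $1\leq\beta<\frac d{d-1}$.

\subsection{Preliminary lemmas and proof organisation}
\label{prelim}

Besides basic facts on Sobolev spaces and weak convergence, we use two classical results. The first is J.-L.~Lions' theorem (\cite{Br}, Theorem~10.9), stated for the operator $A$.

\begin{lemma}[Lions]\label{lions}
For $D>0$, $w_0\in L^2(\Omega)$ and $g\in L^2(Q_T)$, there is a unique
\[
w\in L^2(0,T;\HH)\cap H^1(0,T;\HS)\subset C([0,T];L^2(\Omega))
\]
such that $\pt w+DAw=g$ and $w(0)=w_0$. It satisfies $\|w(t)\|_{L^2}\leq\|w_0\|_{L^2}+\int_0^t\|g\|_{L^2}$.
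\end{lemma}

Let $\theta$ be nondecreasing, Lipschitz and piecewise $C^1$, with $\theta(0)=0$, and let $\Theta(s)=\int_0^s\theta$. We may test this equation with $\theta(w)\in L^2(0,T;\HH)$. Since $[w][\theta(w)]\geq0$, the chain rule gives
\begin{equation}\label{test}
\int_\Omega\Theta(w(t))+D\int_{Q_t}\theta'(w)|\nabla w|^2\leq\int_\Omega\Theta(w_0)+\int_{Q_t}g\,\theta(w).
\end{equation}

The second result is Corollary~4 of~\cite{Si}.

\begin{lemma}[Aubin-Lions-Simon]\label{simon}
Let $X\subset E\subset Y$ be Banach spaces with continuous embeddings, the first one compact, and let $1\leq p<\infty$. A sequence that is bounded in $L^p(0,T;X)$, with time derivatives bounded in $L^1(0,T;Y)$, is relatively compact in $L^p(0,T;E)$.
\end{lemma}

The proof has four steps.

\smallskip\noindent{\em First step. Regularization.} We solve a Lipschitz system with $m+1$ species, for which \eqref{mass} is an equality.

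\smallskip\noindent{\em Second step. The $L^2$ lemma.} It requires no sign condition, and it bounds the solutions in $L^2(Q_T)$.

\smallskip\noindent{\em Third step. Regularity and compactness.} One choice of $\theta$ in \eqref{test} gives \eqref{reg1}--\eqref{reg3} and convergence almost everywhere.

\smallskip\noindent{\em Fourth step. Passage to the limit.} The $L^2$ lemma, applied to differences, shows that the reactions converge in $L^1(Q_T)$.

\section{Proof of the existence result}
\label{proof}

\subsection{Regularized problem}
\label{step1}

By dominated convergence, $\min(u_{0,i},n)$ tends to $u_{0,i}$ weakly in $\HS$. Mazur's lemma (\cite{Br}, Corollary~3.8) provides convex combinations $u_{0,i}^n$ of these functions that converge strongly. Thus
\begin{equation}\label{data}
u^n_{0,i}\in L^\infty(\Omega),\qquad 0\leq u^n_{0,i}\leq u_{0,i},\qquad \|u^n_{0,i}-u_{0,i}\|_*\to0 .
\end{equation}
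We add a species with $D_{m+1}=1$ and $u^n_{0,m+1}=u_{0,m+1}=0$. For $\bu\in\R^{m+1}$, we set $\pi_n\bu=(\min(u_j^+,n))_{1\leq j\leq m}$ and
\[
f_i^n(\bu)=f_i(\pi_n\bu)\quad(i\leq m),\qquad
f^n_{m+1}(\bu)=C\Big(1+\sum_{j=1}^{m+1}u_j^+\Big)-\sum_{j=1}^m f_j(\pi_n\bu).
\]
By \eqref{growth}--\eqref{lip}, these $m+1$ functions are globally Lipschitz and satisfy
\begin{equation}\label{fn}
|f_i^n(\bu)|\leq K(1+|\bu|^2),\qquad f_i^n(\bu)\geq0\ \mbox{ if } u_i\leq0 .
\end{equation}
For $i=m+1$, the sign comes from \eqref{mass}, which gives $f^n_{m+1}\geq0$ everywhere.

The regularized problem is
\begin{equation}\label{approx}
\pt u_i^n+D_iAu_i^n=f_i^n(\bu^n),\qquad u_i^n(0)=u^n_{0,i},\qquad i=1,\dots,m+1 .
\end{equation}
Lemma~\ref{lions} and the contraction principle solve it in $C([0,\tau];L^2(\Omega))^{m+1}$, with $\tau$ depending only on the Lipschitz constant of the reactions. By iteration, the solution is global. It is nonnegative: with $\theta(s)=\min(s,0)$, the right-hand side of \eqref{test} is at most $0$ by \eqref{fn}.

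\subsection{The $L^2$ lemma with membrane conditions}
\label{step2}

We introduce
\[
U^n=e^{-Ct}\Big(1+\sum_{i=1}^{m+1}u_i^n\Big),\qquad V^n=e^{-Ct}\sum_{i=1}^{m+1}D_iu_i^n .
\]
The reactions in \eqref{approx} add up to exactly $C(1+\sum_{i=1}^{m+1}u_i^n)$. Therefore
\begin{equation}\label{sum}
\pt U^n+AV^n=0 .
\end{equation}
We use this identity through Pierre's argument of integration in time (see~\cite{P10}, and~\cite{LP,CP} for estimates in terms of the dual norm of the data).

\begin{lemma}[Key estimate]\label{key}
Let $U\in L^2(Q_T)\cap H^1(0,T;\HS)$ and $V\in L^2(0,T;\HH)$, of arbitrary signs, satisfy $\pt U+AV=0$. Then
\[
\int_{Q_T}UV\leq\frac12\|U(0)\|_*^2 .
\]
\end{lemma}

\begin{proof}
With $Z(t)=\int_0^tV$, we have $U+AZ=U(0)$. Pairing with $V=\pt Z$ and integrating in time, we find
\[
\int_{Q_T}UV=\langle U(0),Z(T)\rangle-\frac12\|Z(T)\|^2\leq\frac12\|U(0)\|_*^2 .\qedhere
\]
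\end{proof}

Since $\bu^n\geq0$, we have $|\bu^n|^2\leq KU^nV^n$ in $Q_T$. With \eqref{fn}, this gives
\begin{equation}\label{dom}
|f_i^n(\bu^n)|\leq K(1+U^nV^n).
\end{equation}
Lemma~\ref{key} and \eqref{data} now yield
\begin{equation}\label{bound}
\|u_i^n\|_{L^2(Q_T)}+\|f_i^n(\bu^n)\|_{L^1(Q_T)}\leq K,\qquad i=1,\dots,m+1 .
\end{equation}

\subsection{Regularity and compactness}
\label{step3}

As in~\cite{CP}, we use a gradient estimate of Boccardo-Gallou\"et type~\cite{BG}. It is noted in~\cite{CP}, with reference to~\cite{PR}, that combining it with the $L^2$ bound leads to the exponent $\frac43$.

\begin{lemma}\label{comp}
A subsequence of $\bu^n$ converges a.e., strongly in $L^{5/4}(Q_T)$ and weakly in $L^2(Q_T)$, for every $T>0$. The components of its limit are nonnegative and satisfy \eqref{reg1}--\eqref{reg3}.
\end{lemma}

\begin{proof}
Fix $i\leq m+1$ and $0<\alpha<\frac12$, and write $w=u_i^n$, $h=(1+w)^\alpha$. We take $\theta(s)=1-(1+s^+)^{2\alpha-1}$ in \eqref{test}. As $0\leq\theta\leq1$, we obtain from \eqref{data} and \eqref{bound}
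\[
\frac{D_i(1-2\alpha)}{\alpha^2}\int_{Q_T}|\nabla h|^2\leq\|u_{0,i}\|_{L^1(\Omega)}+\|f_i^n(\bu^n)\|_{L^1(Q_T)}\leq K .
\]
So $h$ is bounded in $L^2(0,T;H^1(\Omega))$. Next,
\begin{equation}\label{grad}
\nabla w=\frac1\alpha(1+w)^{1-\alpha}\nabla h,\qquad \nabla(1+w)^{1+\alpha}=\frac{1+\alpha}\alpha(1+w)\nabla h ,
\end{equation}
where $1+w$ and $\nabla h$ are bounded in $L^2(Q_T)$. By H\"older's inequality, the first identity bounds $w$ in $L^\beta(0,T;W^{1,\beta}(\Omega))$ with $\beta=\frac2{2-\alpha}$. The second bounds $(1+w)^{1+\alpha}$ in $L^1(0,T;W^{1,1}(\Omega))$. By the trace theorem in $W^{1,1}(\Omega^\lambda)$, the traces of $w$ are then bounded in $L^\gamma(\Sigma_{T,\Gamma})$ with $\gamma=1+\alpha$. As $\alpha$ varies, $\beta$ covers $(1,\frac43)$ and $\gamma$ covers $(1,\frac32)$.

In each $\Omega^\lambda$ we have $\pt w=D_i\Delta w+f_i^n(\bu^n)$ in the sense of distributions. Both $H^{-2}(\Omega^\lambda)$ and $L^1(\Omega^\lambda)$ embed in $H^{-d}(\Omega^\lambda)$, so \eqref{bound} bounds $\pt w$ in $L^1(0,T;H^{-d}(\Omega^\lambda))$. We apply Lemma~\ref{simon} with $p=\frac54$ and $W^{1,p}(\Omega^\lambda)\subset L^p(\Omega^\lambda)\subset H^{-d}(\Omega^\lambda)$. A diagonal extraction over $T\in\mathbb N$ gives the stated convergences. The bounds on $h$, on $w$ and on the traces of $w$ hold in reflexive spaces, and the trace operator is weakly continuous. Hence they pass to the limit.
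\end{proof}

\subsection{Global existence of a weak solution}
\label{step4}

Let $\bu=(u_1,\dots,u_m)$ consist of the first $m$ components of this limit, and fix $T>0$. It remains to prove \eqref{weak}.

By Lemma~\ref{comp}, $U^n$ and $V^n$ converge a.e. and weakly in $L^2(Q_T)$ to some $U$ and $V$. After a further extraction, $\int_{Q_T}U^nV^n$ has a limit $L$. Equation~\eqref{sum} is linear, so Lemma~\ref{key} applies to $(U^n-U^l,V^n-V^l)$. Since $\|U^n(0)-U^l(0)\|_*\to0$ by \eqref{data}, we get
\begin{equation}\label{diff}
\limsup_{n,l\to\infty}\int_{Q_T}(U^n-U^l)(V^n-V^l)\leq0 .
\end{equation}
We expand the product and let first $l\to\infty$, then $n\to\infty$. By weak convergence, $\int_{Q_T}U^nV^l$ and $\int_{Q_T}U^lV^n$ both tend to $\int_{Q_T}UV$. Hence
\begin{equation}\label{noconc}
L\leq\int_{Q_T}UV .
\end{equation}

For $i\leq m$, the continuity of $f_i$ gives $f_i^n(\bu^n)\to f_i(\bu)$ a.e. By \eqref{dom}, $f_i(\bu)\in L^1(Q_T)$ and the functions
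\[
K(2+U^nV^n+UV)-|f_i^n(\bu^n)-f_i(\bu)|
\]
are nonnegative. Fatou's lemma, applied to them, and \eqref{noconc} give
\[
\limsup_{n\to\infty}\int_{Q_T}|f_i^n(\bu^n)-f_i(\bu)|\leq K\Big(L-\int_{Q_T}UV\Big)\leq0 .
\]

Finally, let $\psi\in\mathcal D_i$. Green's formula in $\Omega^1$ and $\Omega^2$, with the membrane conditions on $\psi$, gives $\langle Aw,\psi\rangle=-\int_\Omega w\Delta\psi$ for all $w\in\HH$. Testing \eqref{approx} with $\psi$, we thus find
\[
-\int_\Omega\psi(0,\cdot)\,u^n_{0,i}+\int_{Q_T}u^n_i\,(-\pt\psi-D_i\Delta\psi)=\int_{Q_T}\psi\, f^n_i(\bu^n).
\]
Each term converges to the corresponding term of \eqref{weak}. Theorem~\ref{main} is proved.\qed

\appendix

\section{Optimality of the exponents}
\label{app_opt}

In Appendix~A of~\cite{CP}, the gradient estimate is integrated in time with a factor containing $\int_\Omega(1+|w|)^{\gamma_1}$. That step needs $w\in L^{\gamma_1}(Q_T)$, while only $w\in L^1(0,T;L^{\gamma_1}(\Omega))$ is available. The following example shows that the conclusion itself fails for $d=2,3$.

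\begin{proof}[Proof of Proposition~\ref{opt}]
We cut the cube $(-\frac\pi2,\frac\pi2)^d$ by the membrane $\{x_1=0\}$, and take $m=1$, $f_1=0$, $D_1=1$ and any $k_1>0$. We write $x=(y,z)\in\R^2\times\R^{d-2}$ and $r=|y|$, the variable $z$ being absent if $d=2$. Let
\[
M(r)=\big|\log\min(r,\tfrac12)\big|^{-2/3},\qquad u_0(x)=\frac{M'(r)}r\geq0 .
\]

\noindent{\bf The datum is admissible.}
We have $\int_{|y|<r}u_0\,dy=2\pi M(r)$, so $u_0\in L^1(\Omega)$. Let $\phi\in\HH$. For a.e. $z$ and a.e. unit vector $\omega\in\R^2$, the ray $r\mapsto(r\omega,z)$ stays in one sub-domain until it meets the Dirichlet boundary, at some $R\leq\pi$, and $|\phi(r)|\leq\int_r^R|\nabla\phi|$ along it. By Fubini's theorem and the Cauchy-Schwarz inequality,
\[
\int_0^Ru_0|\phi|\,r\,dr\leq\int_0^RM|\nabla\phi|\,dr\leq\Big(\int_0^\pi\frac{M^2}r\,dr\Big)^{1/2}\Big(\int_0^R|\nabla\phi|^2\,r\,dr\Big)^{1/2}.
\]
The first factor is finite. Integrating in $\omega$ and $z$, we find $u_0\in\HS$.

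\medskip\noindent{\bf The even part of a weak solution.}
Let $u$ be any weak solution and let $v$ be its even part in $x_1$. It suffices to disprove the two properties for $v$. The Dirichlet eigenfunctions of the cube are $e(x)=\prod_j\sin\big(n_j(x_j+\frac\pi2)\big)$, with eigenvalues $\mu=\sum_jn_j^2$. Each is even or odd in $x_1$, and $|e|\leq K_e\prod_j\cos x_j$. If $e$ is even, its jump and its normal derivative vanish on $\Gamma$. For smooth $\chi\geq0$ with $\chi(T)=0$, the function $\chi(t)e(x)$ is then a difference of two elements of $\mathcal D_1$, and \eqref{weak} gives
\[
\int_\Omega v(t)\,e=\exp(-\mu t)\int_\Omega u_0\,e\qquad\mbox{for a.e. } t .
\]
If $e$ is odd, both sides vanish. An integrable function is determined by its sine coefficients. Hence $v(t,x)=\int p_t(x,x')u_0(x')\,dx'$, where $p_t$ is the Dirichlet heat kernel of the cube.

\medskip\noindent{\bf Lower bounds.}
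Let $t\leq\frac1{100}$, $|y|\leq\sqrt t$ and $|z|\leq1$. The ball $B(x,4\sqrt t)$ lies in the cube, so $p_t$ dominates its Dirichlet heat kernel. By scaling, $p_t(x,x')\geq c\,t^{-d/2}$ for $|x-x'|\leq3\sqrt t$, where $c$ denotes positive constants depending only on $d$. Integrating over $|y'|\leq\sqrt t$, $|z'-z|\leq\sqrt t$, we obtain
\[
v(t,x)\geq c\,\frac{M(\sqrt t)}t .
\]
We insert this in the planar Sobolev inequality $\|\nabla_yv\|_{L^{4/3}}\geq c\|v\|_{L^4}$ for each $|z|\leq1$, and we also use it directly on $\Gamma$. This gives
\[
\int_\Omega|\nabla v(t)|^{4/3}\geq c\,\frac{M(\sqrt t)^{4/3}}t\geq\frac c{t\,|\log t|^{8/9}},\qquad
\int_\Gamma v(t)^{3/2}\geq c\,\frac{M(\sqrt t)^{3/2}}t\geq\frac c{t\,|\log t|}.
\]
Neither function is integrable at $t=0$.
\end{proof}

\noindent{\bf The exponent $\frac d{d-1}$ in space.}
Let $w=u_i$ be given by Theorem~\ref{main}. For $0<\alpha<\frac12$, set $h=(1+w)^\alpha$ and $\sigma=\frac\alpha{1-\alpha}\in(0,1)$. The first identity in \eqref{grad} can be written
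\[
\alpha\nabla w=h^\sigma(1+w)^{1-\sigma}\nabla h .
\]
By \eqref{reg1} and the Sobolev embedding, $h\in L^2(0,T;L^q(\Omega))$ whenever $\frac12-\frac1d<\frac1q\leq\frac12$. H\"older's inequality gives $w\in L^1(0,T;W^{1,\beta}(\Omega))$ with $\frac1\beta=\frac\sigma q+\frac{1-\sigma}2+\frac12$. Letting $\alpha\to\frac12$ and $\frac1q\to\frac12-\frac1d$, we reach every $\beta<\frac d{d-1}$.

\section{Different permeabilities}
\label{app_k}

\begin{thm}
Theorem~\ref{main} holds for arbitrary $k_1,\dots,k_m>0$.
\end{thm}

\begin{proof}
We set $k_{m+1}=k_1$ and use, in the $i$-th equation of \eqref{approx}, the operator with permeability $k_i$. The symbols $A$ and $\|\cdot\|$ still refer to $k_1$. In Section~\ref{proof}, equality of the $k_i$ served only to derive \eqref{bound} and \eqref{diff} from \eqref{sum}, so we prove these two facts again. We use the inequality
\begin{equation}\label{trace}
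\int_\Gamma|\phi^\lambda|^p\leq\varepsilon\int_\Omega|\nabla\phi|^p+K_{\varepsilon,p}\int_\Omega|\phi|^p,\qquad \phi\in W^{1,p}(\Omega),\quad p>1,\quad\varepsilon>0,
\end{equation}
which follows from the $W^{1,1}$ trace theorem for $|\phi|^p$ and Young's inequality.

We treat two cases together:
\begin{itemize}
\item[(a)] $w_i=e^{-Ct}u_i^n$ and $(U,V)=(U^n,V^n)$;
\item[(b)] $w_i=e^{-Ct}(u_i^n-u_i^l)$ and $(U,V)=(U^n-U^l,V^n-V^l)$.
\end{itemize}
In both, $V=\sum_iD_iw_i$ and
\[
\langle\pt U+AV,\phi\rangle=\sum_{i=1}^{m+1}D_i(k_1-k_i)\int_\Gamma[w_i][\phi],\qquad\forall\phi\in\HH .
\]
We repeat the proof of Lemma~\ref{key} on $(0,t)$, with $Z(t)=\int_0^tV$. The new terms are constant multiples of $\int_\Gamma\int_0^t[V(s)]\big(\int_0^s[w_i]\big)ds$. Hence
\begin{equation}\label{keyk}
\int_{Q_t}UV+\frac14\|Z(t)\|^2\leq\|U(0)\|_*^2+K\int_\Gamma\rho(t)^2,\qquad \rho(t)=\sum_{i=1}^{m+1}\int_0^t\big|[w_i]\big| .
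\end{equation}

\noindent{\bf Proof of \eqref{bound}.}
In case (a) the $w_i$ are nonnegative. So $V^2\leq KUV$, and $\rho(t)$ is at most $K$ times the sum of the two traces of $Z(t)$. Let $y(t)=\int_\Omega|Z(t)|^2$. From \eqref{keyk} and \eqref{trace}, with $p=2$ and $\varepsilon$ small, we get a constant $K_1$ such that
\[
\int_{Q_t}V^2+\|Z(t)\|^2\leq K_1\big(1+y(t)\big).
\]
It follows that
\[
y(t)=2\int_{Q_t}ZV\leq\frac1{2K_1}\int_{Q_t}V^2+2K_1\int_0^ty\leq\frac{1+y(t)}2+2K_1\int_0^ty ,
\]
and Gronwall's lemma gives $y(t)\leq e^{4K_1t}$. Thus $V^n$ is bounded in $L^2(Q_T)$, which implies \eqref{bound}, and Lemma~\ref{comp} applies. Moreover, $\int_0^TV^n$ is bounded in $\HH$. Its traces are therefore bounded in $L^q(\Gamma)$ for some $q>2$.

\medskip\noindent{\bf Proof of \eqref{diff}.}
In case (b), $\rho(T)$ is at most $K$ times the sum of the two traces of $\int_0^T(V^n+V^l)$. So it is bounded in $L^q(\Gamma)$. By Lemma~\ref{comp} and its proof, $w_i$ is bounded in $L^{5/4}(0,T;W^{1,5/4}(\Omega))$ and tends to $0$ in $L^{5/4}(Q_T)$ as $n,l\to\infty$. Then \eqref{trace} shows that $[w_i]\to0$ in $L^{5/4}(\Sigma_{T,\Gamma})$. Hence $\rho(T)\to0$ in $L^1(\Gamma)$ and, by interpolation, in $L^2(\Gamma)$. Inequality \eqref{keyk} at $t=T$ now gives \eqref{diff}.
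\end{proof}

\end{document}
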